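# A sharp spherical uniqueness theorem for multiple trigonometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the spherical Abel means of a multiple trigonometric series are bounded at each point and that their lower limit has an integrable minorant. We prove that the series is a Fourier series if $\sum_{R/2\le|\xi|<R}|a_\xi|^2=o(R^3)$. In no dimension can this be relaxed to $O(R^3)$. The result contains a theorem of Shapiro and a theorem of Ash and Wang, the second of which requires $o(R^2)$. We also allow exceptional sets, and we deduce uniqueness for Bochner–Riesz summation of order at most $1/4$ with no hypothesis on the coefficients.

## 1. Introduction and summary of results

Let $\sum_{\xi\in\mathbb Z^d}a_\xi e^{i\langle x,\xi\rangle}$ be a trigonometric series on $\mathbb T^d$. Its Abel means are
$$f(x,t)=\sum_\xi a_\xi e^{i\langle x,\xi\rangle-|\xi|t},\qquad t>0.$$
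We write $f^*(x)$ and $f_*(x)$ for their upper and lower limits as $t\to0^+$, taken separately in the real and imaginary parts. The notation $|\xi|\sim R$ means $R/2\le|\xi|<R$.

When $d=1$, Verblunsky [V] showed that a series with $a_\xi=o(|\xi|)$ which is everywhere Abel summable to $0$ vanishes identically. Some restriction on growth is needed in every dimension, because
$$\sum_{n\ge1}n\sin nx_1\tag{1.1}$$
is Abel summable to $0$ at every point. Two restrictions are known to suffice in higher dimensions. The first is from [Sh].

**Theorem 1.1** (Shapiro). *Suppose that $\sum_{R-1<|\xi|\le R}|a_\xi|=o(R)$, that $f^*$ and $f_*$ are finite everywhere, and that $\min\{\Re f_*,\Im f_*\}\ge A$ for some $A\in L^1(\mathbb T^d)$. Then the series is the Fourier series of $f_*$.*

Bourgain [B] extended Cantor's theorem to spherical convergence in all dimensions by means of harmonic measure. Ash and Wang [AW1] developed his method into the following result.

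**Theorem 1.2** (Ash and Wang). *Theorem 1.1 remains true if its growth condition is replaced by $\sum_{|\xi|\sim R}|a_\xi|^2=o(R^2)$.*

For (1.1) the sum in Theorem 1.2 has order $R^3$, so a full power of $R$ separates the theorem from the counterexample. Our main result closes this gap.

**Theorem 1.3.** *Let $d\ge1$ and let the $a_\xi$ be complex numbers. Suppose that*

1. *the coefficients satisfy*
$$\sum_{|\xi|\sim R}|a_\xi|^2=o(R^3)\quad\text{as }R\to\infty,\tag{1.2}$$
2. *$f^*(x)$ and $f_*(x)$ are finite for all $x$, and*
3. *$\min\{\Re f_*,\Im f_*\}\ge A$ almost everywhere, where $A\in L^1(\mathbb T^d)$.*

*Then $f_*\in L^1(\mathbb T^d)$, and the series is the Fourier series of $f_*$.*

By (1.1), the theorem is false in every dimension with $O(R^3)$ in place of $o(R^3)$. It contains Theorem 1.2. It also contains Theorem 1.1, since Shapiro's condition gives $\sum_{R-1<|\xi|\le R}|a_\xi|^2=o(R^2)$ and hence (1.2).

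Let $X[r]$ be the closed $r$-neighborhood of a set $X$, and $|X|$ its Lebesgue measure. Call $E\subset\mathbb T^d$ *$b$-thin* if it is covered by countably many closed sets $E_l$ with $\liminf_{r\to0}r^{-b}|E_l[r]|<\infty$. Countable sets are $b$-thin when $b\le d$. Ash and Wang [AW2] proved that countable sets are sets of uniqueness for spherical convergence. Our argument gives the following.

**Theorem 1.4.** *If $0<b\le3$ and $\sum_{|\xi|\sim R}|a_\xi|^2=o(R^b)$, then hypothesis 2 of Theorem 1.3 is needed only outside a $b$-thin set.*

The extra power of $R$ in (1.2) has a consequence in which nothing is assumed about the coefficients.

**Theorem 1.5.** *Let $0\le\alpha\le1/4$. Suppose that*
$$f(x)=\lim_{R\to\infty}\sum_{|\xi|<R}\Big(1-\frac{|\xi|^2}{R^2}\Big)^\alpha a_\xi e^{i\langle x,\xi\rangle}$$
*exists and is finite outside a $(2+4\alpha)$-thin set, and that $\min\{\Re f,\Im f\}$ has an integrable minorant. Then $f\in L^1(\mathbb T^d)$, and the series is its Fourier series.*

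We do not claim that $1/4$ is optimal here.

The proof of Theorem 1.3 begins with the classical Baire category reduction, which is also used in [B] and [AW1]; see [BT] for its use with harmonic functions in the disc. After that we use neither the Riemann function nor harmonic measure. Cutting off a test function near its zero set is the method of Beurling and Pollard (see [K]), and the treatment of thin sets is a standard removability argument as in [HP]. The analytic set of centers about which all radial averages vanish is familiar from the work of Agranovsky and Quinto [AQ]. The scheme of a blow-up followed by an iteration with summable errors comes from geometric regularity theory.

Sections 2 through 6 prove Theorem 1.3. Section 7 proves Theorems 1.4 and 1.5.

## 2. Proof of Theorem 1.3

Adding a dummy variable if necessary, we assume $d\ge2$. Treating real and imaginary parts separately, we assume that the series represents a real distribution. We work on $\mathbb R^d$. A *dyadic* number is one of $1,\frac12,\frac14,\dots$, and $\lambda B$ is the concentric dilate of a ball $B$. Constants $C,c>0$ depend only on $d$ and on the fixed data of the statement being proved.

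Put $w(y)=(1+|y|^2)^{-(d+5)/2}$ and
$$k(y)=c\int_{[0,1]^3}(1+s_1+s_2+s_3+|y|^2)^{-(d+7)/2}ds=c'\sum_{l=0}^3(-1)^l\binom3l(1+l+|y|^2)^{-(d+1)/2}.$$
For the kernels $w,k,q$ and mollifiers $\eta$, a subscript denotes the dilation that preserves the integral, as in $w_r(y)=r^{-d}w(y/r)$. We have $w_r*w_s\le Cw_r$ for $s\le r$.

The kernel $k$ is comparable to $(1+|y|)^{-d-7}$, and each derivative gains one power of decay. The first formula shows that $k$ is a positive mixture of Gaussians. Hence so is $q(y')=-\partial_d^2k(y',0)$ on $\mathbb R^{d-1}$. We choose $c$ so that $\int q=1$; then $0\le\hat q\le1$. The second formula shows that $k_t$ is a fixed linear combination of the Poisson kernels $P_{t\sqrt{1+l}}$, $0\le l\le3$.

For a real distribution $g$, define
$$\begin{aligned}\|g\|_{x,r}&=\sup\{\langle g,\psi\rangle:\psi\in C_c^\infty,\ r^i|\nabla^i\psi|\le w_r(\cdot-x)\text{ for }i\le2\},\\ n(x,r)&=\sup\{-\langle g,\psi\rangle:0\le\psi\in C_c^\infty(B(x,r)),\ r^{d+i}|\nabla^i\psi|\le1\text{ for }i\le2\}.\end{aligned}$$
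Thus $n$ measures the local size of the negative part of $g$.

All our distributions satisfy $\|g\|_{0,1}<\infty$. A partition of unity then extends $g$, with absolute convergence, to smooth $\psi$ with $|\nabla^i\psi|\le Cw$ for $i\le2$. In particular we may set
$$U(x,t)=k_t*g(x).$$
This is real analytic in $x$, because $k$ extends holomorphically, with the same decay, to $|\Im y|<1/2$. The definitions give $\|g\|_{x,r}\le C\|g\|_{x',r}$ for $|x-x'|\le Cr$, and
$$n(x,r)+r^i|\nabla^iU(x,r)|\le C\|g\|_{x,r}\le C\,w(x)^{-1}\max(r^{-d-2},r^5)\,\|g\|_{0,1}\quad(i\le2).\tag{2.1}$$
All these quantities commute with the rescaling $g\mapsto g(x+r\,\cdot)$. Measures are rescaled as distributions.

**Lemma 2.1.** (a) *Let $\psi^\#(y)=\max_{i\le2}\sup_{B(y,r)}r^i|\nabla^i\psi|$. Then $|\langle g,\psi\rangle|\le C\int\psi^\#(y)\|g\|_{y,r}\,dy$. If $\psi\ge0$, then $-\langle g,\psi\rangle\le C\int\psi^\#(y)\,n(y,r)\,dy$.*

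(b) *$\|g\|_{x,r}\le C\,\big(w_r*n(\cdot,r)\big)(x)+C\sup_{t\ge r}(r/t)^4|U(x,t)|$.*

*Proof.* For (a), write $\psi=\int\psi\,\eta_r(\cdot-y)\,dy$, where $\eta\ge0$ is a mollifier supported in the unit ball.

For (b), let $\Omega=\sum_{l\ge0}2^{-5l}k_{2^lr}(\cdot-x)$. Then $\Omega\ge cw_r(\cdot-x)$ and $r^i|\nabla^i\Omega|\le Cw_r(\cdot-x)$. If $\psi$ is a test function for $\|g\|_{x,r}$, apply (a) to $C\Omega-\psi\ge0$ and use $\langle g,\Omega\rangle=\sum_l2^{-5l}U(x,2^lr)$. ∎

The following key lemma is proved in Section 3.

**Lemma 2.2.** *Suppose that $\int w(y)\|g\|_{y,r}^2\,dy=o(r^{-3})$ as $r\to0$. Let $\sigma\ge0$ be a measure with $\int w\,d\sigma<\infty$, let $K$ be closed, and let $B$ be a ball. If $g\ge-\sigma$ on $B\setminus K$ and $U$ is bounded on $(K\cap B)\times(0,\infty)$, then $g$ is a measure near the center of $B$.*

We now deduce Theorem 1.3. Let $g$ be the periodic distribution with coefficients $a_\xi$, so that $f(x,t)=P_t*g(x)$. Writing $g=(1-r^2\Delta)G$, we have $\|g\|_{x,r}\le Cw_r*|G|(x)$. So if $\sum_{|\xi|\sim R}|a_\xi|^2=o(R^b)$ with $0<b\le3$, then
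$$\int_{\mathbb T^d}\|g\|_{x,r}^2\,dx\le C\sum_\xi\frac{|a_\xi|^2}{(1+r^2|\xi|^2)^2}=o(r^{-b}).\tag{2.2}$$

Suppose that $g$ is a measure on some open set. The part of $g$ outside a neighborhood of $x$ contributes $O(t)$ to $f(x,t)$. Hence the classical theorems on Poisson integrals of measures apply on that set. They say that $f(x,t)$ tends almost everywhere to the density of $g$, and that $|f(x,t)|\to\infty$ almost everywhere with respect to the variation of the singular part. By hypothesis 2 there is no singular part. Therefore
$$g=f_*\,dx\ge A\,dx\quad\text{on every open set where $g$ is a measure.}\tag{2.3}$$

Let $K$ be the smallest closed set outside which $g\ge A\,dx$, and suppose $K\ne\emptyset$. The closed sets $\{x:\sup_{t>0}|f(x,t)|\le N\}$, $N=1,2,\dots$, cover $\mathbb R^d$. By Baire's theorem, one of them contains $K\cap B$ for some ball $B$ centered on $K$. Then $U$ is bounded on $(K\cap B)\times(0,\infty)$. Lemma 2.2, with $\sigma=|A|\,dx$, and (2.3) show that the center of $B$ is not in $K$, a contradiction.

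So $K=\emptyset$. Hence $g$ is a measure, and (2.3) proves Theorem 1.3. ∎

## 3. Proof of Lemma 2.2

We first describe the plan. If the lemma fails, we magnify $g$ at places where its negative part is much larger than $\sigma$ and than the bound for $U$. In the limit $U$ vanishes on $K$, and analyticity confines part of $K$ to a hypersurface (Lemma 3.2). Wherever $K$ is nearly flat, $g$ is nearly a double layer, as in (1.1), with an error that is a power of the flatness (Lemma 3.3). Wherever the layer is not small, $K$ lies close to a regular level set of $U$, so it is flat at much smaller scales. Iterating the last two facts shows that the layer persists down to scale zero (Lemma 3.4). This contradicts the hypothesis $o(r^{-3})$.

Given $g$ and a measure $\sigma\ge0$, put
$$h(x,s)=w_s*\sigma(x),\qquad v=(n-h)_+.$$
We say that $(g,\sigma)$ has *growth $\beta$ with constant $M$* if $\int w\,v(\cdot,s)^2\le Ms^{-2\beta}$ for all dyadic $s$. Note that $\int w\,h(\cdot,s)\le C\int w\,d\sigma$ for $s\le1$.

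The first lemma chooses the places to magnify.

**Lemma 3.1.** *Let $3/2\le\beta_0\le13/8$ and $\beta_0<\beta<2$. Let $F\ge0$ satisfy $\int wF(\cdot,s)^2\le s^{-2\beta_0}$ for dyadic $s$. Suppose that $r_1$ is dyadic and sufficiently small, depending only on $d,\beta_0,\beta$, and that $\int_{B(0,1/2)}F(\cdot,r_1)^2\ge r_1^{1/2}$. Then there are a dyadic $r\in[r_1^{5/(\beta-\beta_0)},r_1]$ and a point $x$ with $1-|x|\ge r^{0.99}$ such that $F(x,r)\ge r^{1/2}$ and*
$$\big(w_r*F(\cdot,s)^2\big)(x)\le C(r/s)^{2\beta}F(x,r)^2\quad\text{for all dyadic }s\le r.$$

*Proof.* Let $W=(1-|x|)_+^4$ and $N(s)=\int WF(\cdot,s)^2\le Cs^{-2\beta_0}$. Choose a dyadic $r\le r_1$ that maximizes $r^{\beta+\beta_0}N(r)$. Then $N(r)\ge r^{1/2}/16$ and $Cr^{\beta-\beta_0}\ge r_1^{\beta+\beta_0+1/2}$. The second inequality gives the lower bound for $r$.

Put $\Phi=\sum_{s\le r}(s/r)^{2\beta}\,w_r*F(\cdot,s)^2$. Since $w$ has a finite fourth moment, $W*w_r\le C(W+r^4w)$. Hence
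$$\int W\Phi\le C\sum_{s\le r}(s/r)^{2\beta}\big(N(s)+r^4s^{-2\beta_0}\big)\le C\big(N(r)+r^{3/4}\big)\le C_1N(r).$$
The points where $F(x,r)^2<\Phi(x)/(2C_1)$ contribute at most $N(r)/2$ to $N(r)$. Those where $F(x,r)<r^{1/2}$ contribute at most $Cr$. Those where $1-|x|<r^{0.99}$ contribute at most $Cr^{3.96-3.25}$. Some point therefore lies in none of these three sets. ∎

The next three lemmas are proved in Sections 4, 5 and 6.

**Lemma 3.2.** *Let $0<\beta<2$ and $\epsilon_j\to0$. Let $(g_j,\sigma_j)$ have growth $\beta$ with a fixed constant, and let $K_j$ be closed. Suppose that*

1. *$n_j(0,1)=1$ and $\int w\,d\sigma_j\le1$,*
2. *$g_j\ge-\epsilon_j\sigma_j$ on $B(0,1/\epsilon_j)\setminus K_j$, and*
3. *$|U_j(x,t)|\le\epsilon_j(1+t^4)$ for $x\in K_j\cap B(0,1/\epsilon_j)$ and $t\ge\epsilon_j$.*

*Then the following hold.*

(a) *There are a ball $B$, a number $c_0>0$, and the graph $S$ of a $C_c^\infty$ function over a hyperplane such that, along a subsequence, $\sup_{x\in K_j\cap2B}\operatorname{dist}(x,S)\to0$ and*
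$$\liminf_{j\to\infty}\ \rho\int_Bn_j(y,\rho)\,dy>c_0\quad\text{for every small dyadic }\rho.$$

(b) *It is impossible that each $g_j$ is even about a hyperplane $H_j$ with $K_j\cap B(0,1/\epsilon_j)\subset H_j[\epsilon_j]$.*

We write $\partial_H$ for the derivative along a fixed unit normal to a hyperplane $H$.

**Lemma 3.3.** *There is $\theta=\theta(d)\in(0,1)$ such that the following holds for all small $\epsilon$. Let $(g,\sigma)$ have growth $\beta\in[3/2,13/8]$ with constant $1$, and let $\int w\,d\sigma\le\epsilon$. Let $K$ be a closed set meeting $B(0,3d)$, and let $H$ be a hyperplane. Suppose that $g\ge-\sigma$ on $B(0,1/\epsilon)\setminus K$, and that*
$$x\in H[\epsilon]\quad\text{and}\quad\sup_{t>0}|U(x,t)|\le\epsilon\qquad\text{for all }x\in K\cap B(0,1/\epsilon).$$
*Let $\delta$ be the largest dyadic number not exceeding $\epsilon^\theta$. Then there is $\nu\in L^2(H)$, supported in $K[C\delta]\cap B(0,C)$, with $\|\nu\|_2\le C\delta^{3/2-\beta}$ and*
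$$\Big|\langle g,\psi\rangle-\int_H\nu\,\partial_H\psi\Big|\le C\delta^{1/2}\|\psi\|_{C^2}\quad\text{for all }\psi\in C_c^\infty(B(0,20d)).\tag{3.1}$$

**Lemma 3.4.** *There is $\gamma=\gamma(d)\in(0,1/100)$ with the following property. Let $B,S,c_0$ be as in Lemma 3.2(a), let $M$ be given, and let $\rho_0$ be dyadic and sufficiently small in terms of these. Suppose that*

1. *$(g,\sigma)$ has growth $3/2+\gamma$ with constant $M$, and $\int w\,d\sigma\le1$,*
2. *$K$ is closed, $g\ge-\sigma$ on $2B\setminus K$, and $|U|\le1$ on $(K\cap2B)\times(0,\infty)$, and*
3. *$K\cap2B\subset S[\rho_0^3]$ and $\rho_0\int_Bn(y,\rho_0)\,dy\ge c_0$.*

*Then $\limsup_{r\to0}r^3\int_{2B}\|g\|_{y,r}^2\,dy>0$.*

We return to Lemma 2.2. After rescaling and multiplying $g$ by a constant, we may assume that $B=B(0,1)$, that $|U|\le1$ on $(K\cap B)\times(0,\infty)$, and that $\int w\,n(\cdot,s)^2\le s^{-3}$ for dyadic $s$. Add Lebesgue measure to $\sigma$, so that $h\ge c$. Put $F_j=(n-jh)_+$.

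Suppose first that, for some $j$, $\int_{B(0,1/2)}F_j(\cdot,r)^2\to0$ as the dyadic number $r$ tends to $0$. Let $0\le\psi\in C_c^\infty(B(0,1/4))$. As $r\to0$, $\psi^\#\to\psi$ uniformly, so Lemma 2.1(a) gives $-\langle g,\psi\rangle\le Cj\int\psi\,d\sigma$. Thus $g$ is a measure near $0$, as required.

Otherwise, apply Lemma 3.1 to each $F_j$, with $\beta_0=3/2$ and $\beta=3/2+\gamma$. We obtain points $x_j$ and scales $r_j\to0$. Set
$$N_j=n(x_j,r_j),\qquad g_j=\frac{g(x_j+r_j\,\cdot)}{N_j},\qquad\sigma_j=\frac{j\,\sigma(x_j+r_j\,\cdot)}{N_j},\qquad K_j=\frac{K-x_j}{r_j}.$$
Since $F_j(x_j,r_j)>0$, we have $N_j>jh(x_j,r_j)\ge cj$. So $(g_j,\sigma_j)$ has growth $3/2+\gamma$ with a fixed constant, and the hypotheses of Lemma 3.2 hold with $\epsilon_j=C/j+r_j^{0.01}$.

Take $B,S,c_0$ from Lemma 3.2(a) and fix a small $\rho_0$. For a large $j$ in the subsequence, $g_j$ satisfies the hypotheses of Lemma 3.4. But $g_j$ is a fixed rescaling of $g$, so $r^3\int_{2B}\|g_j\|_{y,r}^2\,dy\to0$. This contradiction proves Lemma 2.2. ∎

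## 4. Proof of Lemma 3.2

The scales $r$ and $s$ in this section are dyadic.

*The limit.* For large $j$ the set $K_j$ meets $B(0,1)$, since otherwise $n_j(0,1)\le C\epsilon_j$. Lemma 2.1(b), applied at a point of $K_j\cap B(0,1)$, gives $\|g_j\|_{0,1}\le C$. Pass to a subsequence converging to a distribution $g$. Since $k=o(w)$ at infinity, $U_j(\cdot,t)\to U(\cdot,t)$ locally uniformly.

Let $K_\infty$ be the set of subsequential limits of points $x_j\in K_j$. Then $g\ge0$ off $K_\infty$, and
$$K_\infty\subset Z:=\{x:U(x,t)=0\text{ for all }t>0\}.$$
Also $n\le\liminf n_j$. By Fatou's lemma and the Cauchy–Schwarz inequality, for $0\le\vartheta\le1$,
$$\int\vartheta w\,n(\cdot,s)\le Cs^{-\beta}\Big(\int\vartheta^2w\Big)^{1/2}+C.\tag{4.1}$$
The same bound holds for each $n_j$.

We claim that $g$ is not a positive measure. Choose test functions $\psi_j$ for $n_j(0,1)$ with $\langle g_j,\psi_j\rangle\le-1/2$. Let $\eta\ge0$ be an even mollifier supported in the unit ball, and put $E=\psi_j-\eta_s*\psi_j$. Then $s^i|\nabla^iE|\le Cs^2$ for $i\le2$. Apply Lemma 2.1(a) to $E+Cs^2\chi\ge0$, where $\chi$ is a fixed cutoff equal to $1$ on $B(0,2)$. This gives $-\langle g_j,E\rangle\le Cs^{2-\beta}$. For a fixed small $s$ we obtain $\langle g_j,\eta_s*\psi_j\rangle\le-1/4$. The nonnegative functions $\eta_s*\psi_j$ are precompact in $C_c^\infty$, and the claim follows.

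*An analytic manifold.* Let $K\subset K_\infty$ be the smallest closed set outside which $g\ge0$. It is nonempty. Let $m$ be the least dimension of a connected real analytic submanifold $S$ that contains a nonempty relatively open subset $K\cap V$ of $K$. Then:

$(*)$ An analytic function on $S$ that vanishes on a nonempty relatively open subset of $K\cap V$ vanishes identically.

Indeed, otherwise choose a point of that subset at which the order of vanishing is least, say $l\ge1$. In a chart, some derivative of order $l-1$ has nonzero gradient at this point and vanishes on $K$ nearby. This contradicts the minimality of $m$.

Hence $S\subset Z$. Moreover $m<d$. Otherwise $U\equiv0$ by analyticity, and $g=0$.

*Test functions.* Let $B$ be a small ball centered at any point of $K\cap V$, so that $S\cap3B$ is a nearly flat graph. Put $D=\operatorname{dist}(\cdot,S)$, $S'=S\cap\frac12B$, and
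$$\Omega_r(y)=r^{-m}\int_{S'}w\Big(\frac{y-x}r\Big)dS(x).$$
On $\frac14B$, $\Omega_r$ is comparable to $(1+D/r)^{m-d-5}$. Also $\Omega_r\le Cw$ and $\int\Omega_r^2/w\le Cr^{d-m}$.

Suppose that $r^i|\nabla^iE|\le\Omega_r$ for $i\le2$. Write $E$ as the integral over $x\in S'$ of the functions $r^{-m}w((\cdot-x)/r)\,E/\Omega_r$, and apply Lemma 2.1(b) at each $x\in S'\subset Z$. With (4.1) this gives
$$|\langle g,E\rangle|\le Cr^{d-m}\int_{S'}\|g\|_{x,r}\,dS\le C\int\Omega_r\,n(\cdot,r)\le C\big(r^{(d-m)/2-\beta}+1\big).\tag{4.2}$$

Since the center of $B$ lies in $K$, there is $0\le\psi\in C_c^\infty(\frac18B)$ with $\langle g,\psi\rangle<0$. Write $k(y)=k_0(|y|^2)$, and let $\kappa(p)=c_m\int_{\mathbb R^m}k_0(|u|^2+p)\,du$, normalized by $\kappa(0)=1$. Then $0\le\kappa\le1$ on $[0,\infty)$. Define
$$R_r(y)=c_mr^{-m}\int_Sk\Big(\frac{y-x}r\Big)\psi(x)\,dS(x),\qquad E_r=\psi\,\kappa(D^2/r^2)-R_r,\qquad W_r=\psi\,\big(1-\kappa(D^2/r^2)\big).$$
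Thus $\psi=R_r+W_r+E_r$. Since $S\subset Z$, we have $\langle g,R_r\rangle=0$.

The function $W_r$ is nonnegative and vanishes to second order on $S$. Split it by a smooth cutoff at distance $s$ from $S$. The outer part is supported off $K$, so its pairing with $g$ is nonnegative. By (4.2) at scale $s$, the pairing of the inner part is $O(s^{5/2-\beta}+s^2)$ for fixed $r$. Letting $s\to0$ gives $\langle g,W_r\rangle\ge0$.

Next we show that
$$r^i|\nabla^iE_r|\le Cr\,\Omega_r\qquad(i\le2).\tag{4.3}$$
Outside $\frac14B$ this holds, even with $r^2$ in place of $r$, because $k$ decays two powers faster than $w$.

Let $y\in\frac14B$. Let $p$ be its nearest point on $S$, and let $\Pi$ be the tangent plane there. Parametrize $S$ over $\Pi$ by $x=p+u+O(|u|^2)$. In the integral for $r^i\nabla^iR_r(y)$, replace $x$ by $p+u$ in the kernel, $dS$ by $du$, and $\psi(x)$ by $\psi(y)$, and extend the integral to all of $\Pi$. The total error is at most
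$$Cr^{1-m}\int_{\mathbb R^m}\Big(1+\frac{D(y)+|u|}r\Big)^{-d-6}du\le Cr\,\Omega_r(y).$$
The new integral equals $\psi(y)\,r^i\nabla^i[\kappa(\operatorname{dist}(\cdot,\Pi)^2/r^2)](y)$. At $y$, the functions $D^2$ and $\operatorname{dist}(\cdot,\Pi)^2$ have the same value and gradient, and their Hessians differ by $O(D(y))$. Finally, terms of $r^i\nabla^i[\psi\,\kappa(D^2/r^2)]$ in which a derivative falls on $\psi$ gain a factor $r$. This proves (4.3).

Combining these facts with (4.2), we get
$$0<-\langle g,\psi\rangle\le Cr\int\Omega_r\,n(\cdot,r)\le C\big(r^{1+(d-m)/2-\beta}+r\big).\tag{4.4}$$
Since $\beta<2$, this forces $m=d-1$. Then $\Omega_r\le C$ on $B$ and $\Omega_r\le Cr^6w$ off $B$. So (4.1) and (4.4) give
$$\liminf_{r\to0}\ r\int_Bn(y,r)\,dy>0.\tag{4.5}$$

*Proof of* (a). Choose $t$ with $U(\cdot,t)\not\equiv0$. Near a point of $K\cap V$, write $U(\cdot,t)=\phi^l\tilde U$, where $\phi$ is an analytic defining function for $S$ and $\tilde U|_S\not\equiv0$. By $(*)$, $\tilde U$ is nonzero at some point of $K\cap V$. Center $B$ at that point and make it small enough that $Z\cap3B\subset S$. Then the first assertion of (a) follows from $K_\infty\subset Z$. The second follows from (4.5) and Fatou's lemma. Outside $3B$ we may replace $S$ by a smooth graph.

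*Proof of* (b). In the situation described in (b), a subsequence of the $H_j$ converges to a hyperplane, say $H=\{y_d=0\}$. Then $g$ is even about $H$ and $K\subset H$. By $(*)$, $S$ is an open subset of $H$. We may take $\psi$ even in $y_d$. Now
$$E_r(y)=c_m\int_{\mathbb R^{d-1}}k(u,y_d/r)\Big[\psi(y)-\tfrac12\psi(y'+ru,0)-\tfrac12\psi(y'-ru,0)\Big]du.$$
The bracket, and $r^i$ times its derivatives of order $i\le2$, are $O(r^2+y_d^2+r^2|u|^2)$. So (4.3) holds with $r^2$ in place of $r$. Then $0<-\langle g,\psi\rangle\le Cr^{5/2-\beta}$ for all small $r$, which is impossible. ∎

## 5. Proof of Lemma 3.3

The hyperplane $H$ passes within $3d+1$ of the origin. After a rigid motion, which affects only constants, we may assume that $H=\{y_d=0\}$. Lemma 2.1(b), applied at a point of $K$ near the origin, gives $\|g\|_{0,1}\le C$.

*The even part is small.* Let $g^e$ and $\sigma^e$ be the even parts of $g$ and $\sigma$ about $H$. Let $K^e$ be the union of $K$ and its reflection. Define $n^e,v^e,U^e$ from the pair $(g^e,\sigma^e)$. Then $v^e$ is at most the even part of $v$, and $g^e\ge-\sigma^e$ on $B(0,1/(2\epsilon))\setminus K^e$. A point of $K\cap B(0,1/(2\epsilon))$ is within $2\epsilon$ of its reflection, so (2.1) gives
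$$|U^e(x,t)|\le C\epsilon\,w(x)^{-1}\max(t^{-d-3},t^4)\qquad\text{for }x\in K^e\cap B(0,1/(2\epsilon)).\tag{5.1}$$
Also $w_t*\sigma^e(x)\le C\epsilon\,w(x)^{-1}t^{-d}$ for all $x$ and all $t\le1$.

Let $r_1$ be the largest dyadic number not exceeding $\epsilon^{1/(100(d+5))}$, and let $R=r_1^{-1/(8d)}$. For $|x_0|\le R$, put
$$F(y,s)=c\,w(x_0)^{1/2}\,v^e(x_0+y,s).$$
If $c\le1$ is small, then $\int wF(\cdot,s)^2\le s^{-13/4}$. We claim that, for small $\epsilon$,
$$\int_{B(0,1/2)}F(\cdot,r_1)^2<r_1^{1/2}.\tag{5.2}$$

Suppose that (5.2) fails for a sequence of examples with $\epsilon\to0$. Apply Lemma 3.1 with exponents $13/8$ and $15/8$. It gives a scale $r\in[r_1^{20},r_1]$ and a point $x\in B(x_0,1)$ with $N:=n^e(x,r)\ge r^{1/2}$. Set
$$\tilde g=\frac{g^e(x+r\,\cdot)}N,\qquad\tilde\sigma=\frac{\epsilon^{-1/4}\sigma^e(x+r\,\cdot)}N,\qquad\tilde K=\frac{K^e-x}r.$$
The pair $(\tilde g,\tilde\sigma)$ has growth $15/8$ with a fixed constant. We have $r^{-d-5}\le C\epsilon^{-1/5}$, and $w^{-1}\le C\epsilon^{-1/100}$ on $B(x,1)$. It follows that $\int w\,d\tilde\sigma\le1$ and $\max(\epsilon^{1/4},\epsilon/r)\le r$. By (5.1),
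$$|\tilde U(y,t)|\le C\epsilon^{1/2}(1+t^4)\le r(1+t^4)\qquad\text{for }y\in\tilde K\cap B(0,1/r),\ t\ge r.$$
So this sequence satisfies the hypotheses of Lemma 3.2 with $\epsilon_j=r$, and it has the symmetry excluded by part (b). This proves (5.2).

Cover $B(0,R)$ by $CR^d$ balls of radius $1/2$. By (5.2),
$$\int_{B(0,R)}w\,v^e(\cdot,r_1)\le CR^dr_1^{1/4}=Cr_1^{1/8}.$$
Lemma 2.1(a) gives $n^e(y,1)\le C\int_{B(y,2)}n^e(\cdot,r_1)$. We use this for $|y|<R-2$, and the Cauchy–Schwarz inequality for $|y|\ge R-2$. The result is
$$\int w\,n^e(\cdot,1)\le C\big(r_1^{1/8}+R^{-5/2}+\epsilon\big).$$
Now Lemma 2.1(b) and (5.1) show that $\|g^e\|_{0,1}\le C\epsilon^{3\theta}$ for some $\theta=\theta(d)\in(0,1/d)$. With this choice of $\theta$,
$$\|g^e\|_{0,1}\le C\delta^3.\tag{5.3}$$

*The odd part is a double layer.* Let $\psi$ be as in (3.1), with $\|\psi\|_{C^2}\le1$, and let $\psi^e,\psi^o$ be its even and odd parts. Take an even cutoff $0\le\chi\le1$ that equals $1$ on $K^e[\delta]$, is supported in $K^e[3\delta]$, and satisfies $|\nabla^i\chi|\le C\delta^{-i}$. Fix an even function $\varphi\in C_c^\infty$, $\varphi\geq 0$, that equals $1$ on a fixed ball containing the supports of all such $\psi$. Since $g+\sigma\ge0$ off $K$, (5.3) gives
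$$|\langle g,(1-\chi)\psi\rangle|\le\langle g^e,(1-\chi)\varphi\rangle+C\epsilon\le C\delta,\qquad|\langle g,\chi\psi^e\rangle|=|\langle g^e,\chi\psi^e\rangle|\le C\delta.\tag{5.4}$$

Let $X=K[C\delta]\cap B(0,C)$, so that $|X|\le C\delta$. For $y\in X$, Lemma 2.1(b) at a nearby point of $K$ gives $\|g\|_{y,\delta}\le C\,(w_\delta*v(\cdot,\delta))(y)+C$. Hence
$$\int_X\|g\|_{y,\delta}^2\,dy\le C\delta^{-2\beta}.\tag{5.5}$$

Let $\eta$ be an even, compactly supported mollifier on $\mathbb R^{d-1}$. Define
$$\nu(x')=\big\langle g,\ \chi(y)\,y_d\,\eta_\delta(y'-x')\big\rangle$$
for $x'$ in a sufficiently large fixed ball, and $\nu=0$ elsewhere. Then $\nu$ has the required support, and $|\nu(x')|\le C\delta^2\|g\|_{(x',0),\delta}$. The last quantity changes by a bounded factor when the base point moves a distance $\delta$. So (5.5) gives $\|\nu\|_2^2\le C\delta^{3-2\beta}$.

Finally, $\langle g,\chi\psi^o\rangle-\int_H\nu\,\partial_d\psi=\langle g,E\rangle$, where
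$$E=\chi\cdot\big(\psi^o-y_d\,(\eta_\delta*\partial_d\psi(\cdot,0))(y')\big).$$
Taylor's formula gives $\delta^i|\nabla^iE|\le C\delta^2$ for $i\le2$. By Lemma 2.1(a) and (5.5), $|\langle g,E\rangle|\le C\delta^{5/2-\beta}\le C\delta^{1/2}$. Together with (5.4), this proves (3.1). ∎

## 6. Proof of Lemma 3.4

Put $a=\theta/(20(2d+6)^2)$ and $\gamma=a/12$. Starting from $\rho_0$, let $\rho_{j+1}$ be the largest dyadic number not exceeding $\rho_j^{1+(2d+4)a}$. Put $t_j=\rho_j^a$ and $\tau_j=t_j\rho_j$. All constants below are independent of $j$ and $\rho_0$.

*The energies.* For $z\in\rho_j\mathbb Z^d$, define $N_z\ge1$ (with $j$ understood) by
$$N_z^2=1+\rho_j^4\sum_{s\text{ dyadic}}s^{3+4\gamma}\,\big(w_{\rho_j}*v(\cdot,\rho_js)^2\big)(z).$$
Call $z$ *regular* if
$$\operatorname{dist}(z,K)\le2d\rho_j\qquad\text{and}\qquad h(z,\rho_j)\le\rho_j^{-3/2}.$$

Let $G_0$ be the set of regular points of $\rho_0\mathbb Z^d$ in $\frac32B$. Let $G_{j+1}$ be the set of regular $z'\in\rho_{j+1}\mathbb Z^d$ for which there exist $z\in G_j$ and $x\in B(z,d\rho_j)\cap B(z',d\rho_{j+1})$ with
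$$\tau_j^3|\nabla U(x,\tau_j)|\ge t_jN_z.\tag{6.1}$$
Since $\rho_0$ is small, every $G_j$ lies in $\frac74B$.

Fix $0\le\omega\in C_c^\infty(B(0,d))$ with $\sum_{\xi\in\mathbb Z^d}\omega(\cdot-\xi)^2=1$, and put $\omega_{j,z}=\omega((\cdot-z)/\rho_j)$. Define
$$\chi_{-1}=1,\qquad\chi_j=\chi_{j-1}\sum_{z\in G_j}\omega_{j,z}^2,\qquad I_j=\tau_j^3\,\langle g,\chi_jU(\cdot,\tau_j)\rangle.$$
The scales decrease at least geometrically. Hence $|\nabla^i\chi_j|\le C\rho_j^{-i}$ for $i\le2$, and $\sqrt{\chi_j}$ has Lipschitz constant at most $C/\rho_j$.

We will prove that
$$I_{j+1}\ge I_j-C\rho_j^{a/2}\qquad\text{and}\qquad I_0\ge c.\tag{6.2}$$
For small $\rho_0$ this gives $I_j\ge c/2$ for all $j$. Lemma 2.1(a) and (2.1) give $I_j\le C\tau_j^3\int_{2B}\|g\|_{y,\tau_j}^2\,dy$, so the lemma will follow.

*Local coordinates.* For $z\in G_j$, write $\rho=\rho_j$ and $\epsilon=\rho^{1/20}$, and set
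$$g^z=\frac{\rho^2g(z+\rho\,\cdot)}{N_z},\qquad\sigma^z=\frac{\rho^2\sigma(z+\rho\,\cdot)}{N_z},\qquad K^z=\frac{K-z}\rho.$$
The pair $(g^z,\sigma^z)$ has growth $3/2+2\gamma$ with constant $1$, and $\int w\,d\sigma^z\le\rho^{1/2}$. The set $K^z$ meets $B(0,3d)$, and $|U^z|\le\rho^2$ on $K^z\cap B(0,1/\epsilon)$. In particular, $\|g^z\|_{0,1}\le C$ by Lemma 2.1(b).

To apply Lemma 3.3 it remains to show that
$$K\cap B(z,\rho^{0.95})\ \text{lies within }\rho^{1.05}\text{ of a hyperplane.}\tag{6.3}$$
If $\rho\ge\rho_0^2$, this set lies within $C(\rho_0^3+\rho^{1.9})$ of a tangent plane of $S$, which suffices.

Otherwise choose $l<j$ with $\rho_l^2\le\rho\le\rho_l^{3/2}$. Tracing the construction backwards, we find $z_l\in G_l$ and a point $x_l$ that satisfy (6.1) at stage $l$, with $B(z,\rho^{0.95})\subset B(x_l,C\rho_{l+1})$. On the latter ball, (2.1) applied to $g^{z_l}$ gives
$$\tau_l^3|\nabla^2U(\cdot,\tau_l)|\le Ct_l^{-d-1}N_{z_l}/\rho_l.$$
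Since $\rho_{l+1}/\rho_l\le t_l^{2d+4}$, it follows that $\tau_l^3|\nabla U(\cdot,\tau_l)|\ge t_lN_{z_l}/2$ there.

Now use $|U|\le1$ on $K\cap2B$, and expand $U(\cdot,\tau_l)$ about a point of $K\cap B(z,\rho^{0.95})$. By Taylor's formula, that set lies within
$$Ct_l^{-d-2}\big(\rho_l^3+\rho^{1.9}/\rho_l\big)\le C\rho^{-1/15}\big(\rho^{3/2}+\rho^{1.9-2/3}\big)\le\rho^{1.05}$$
of a hyperplane. This proves (6.3).

Since $\rho^{1.05}\le\rho_{j+1}$, (6.3) gives $\#G_{j+1}\le C(\rho_j/\rho_{j+1})^{d-1}\#G_j$. Also $\#G_0\le C\rho_0^{1-d}$. Together with the growth hypothesis, this yields
$$\sum_{z\in G_j}\rho_j^{d-1}N_z^2\le C^{j+1}+C\rho_j^3\sum_{s\text{ dyadic}}s^{3+4\gamma}(\rho_js)^{-3-2\gamma}\le C\rho_j^{-2\gamma}.\tag{6.4}$$

*The double layer.* Fix $z\in G_j$ and work in its local coordinates. Lemma 3.3 provides $H$, $\delta$ and $\nu$. Put
$$\Theta=\rho^{-2\gamma},\qquad t=t_j,\qquad\lambda=\rho_{j+1}/\rho,\qquad s=\tau_{j+1}/\rho.$$
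Then
$$\|\nu\|_1+\|\nu\|_2\le C\Theta,\qquad\lambda\le t^{2d+4},\qquad t^{2d+6}\le s\le\lambda t,\qquad\delta\le s^{2d+6}.$$

Let $A_r$ be convolution with $q_r$ on $L^2(H)$. Since $0\le\hat q\le1$ and $q$ has a finite first moment,
$$0\le A_r^2\le A_r\le I,\qquad\|A_r(\zeta u)-\zeta A_ru\|_2\le Cr\operatorname{Lip}(\zeta)\|u\|_2,\qquad\|u-A_ru\|_2\le Cr\|\nabla u\|_2.\tag{6.5}$$

Let $r\in\{s,t\}$ and $x\in H\cap B(0,d)$. Multiply $k_r(x-\cdot)$ and $(\partial_Hk_r)(x-\cdot)$ by a fixed cutoff that is even about $H$, equals $1$ on $B(0,2d)$, and is supported in $B(0,20d)$. The discarded parts have pairings $O(r^7)$ with $g^z$, and (3.1) applies to what remains. On $H$ we have $\partial_Hk_r=0$ and $-r^3\partial_H^2k_r=q_r$ (with $H$ translated to the origin). Therefore
$$|U^z(x,r)|\le Cr,\qquad|r^3\partial_HU^z(x,r)-A_r\nu(x)|\le Cr\Theta.\tag{6.6}$$

Put $Q(\chi,r)=r^3\langle g^z,\chi U^z(\cdot,r)\rangle$, where $0\le\chi\le1$ is supported in $B(0,d)$ and $r^i|\nabla^i\chi|\le C$ for $i\le2$. By (2.1), the test function $r^3\chi U^z(\cdot,r)$ has $C^2$ norm at most $Cr^{-d-1}$. So (3.1) and (6.6) give
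$$Q(\chi,r)=\langle\chi A_r\nu,\nu\rangle+O(r\Theta^2).\tag{6.7}$$
Commuting $\sqrt\chi$ with $A_r$ and using (6.5), we also get
$$\|\sqrt\chi\,A_r\nu\|_2^2\le\langle\chi A_r\nu,\nu\rangle+Cr\operatorname{Lip}(\sqrt\chi)\,\Theta^2.\tag{6.8}$$

*One step.* Let $\chi$ and $\chi'$ be the functions $\chi_{j-1}\omega_{j,z}^2$ and $\chi_{j-1}\omega_{j,z}^2\sum_{z'\in G_{j+1}}\omega_{j+1,z'}^2$, written in local coordinates. Then $\chi'\le\chi$, and their square roots have Lipschitz constants at most $C$ and $C/\lambda$ respectively. Put
$$J=\langle\chi A_t\nu,\nu\rangle,\qquad J'=\langle\chi'A_s\nu,\nu\rangle.$$

Let $x\in\operatorname{supp}\nu$ satisfy $\chi'(x)\ne\chi(x)$. Every point of the next lattice within $d\lambda$ of $x$ lies within $2d\lambda$ of $K^z$. So one of the following holds.

(i) Condition (6.1) fails at $x$. Then $|A_t\nu(x)|\le Ct\Theta$, by (6.6).

(ii) The point $x$ lies within $d\lambda$ of a point $z'$ of the next lattice at which, in the original coordinates, $h(z',\rho_{j+1})>\rho_{j+1}^{-3/2}$.

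Summing over the points of the next lattice in $B(z,2d\rho)$, we have
$$\sum_{z'}\rho_{j+1}^d\,h(z',\rho_{j+1})\le C\rho^dh(z,\rho)\le C\rho^{d-3/2}.$$
So there are at most $C\lambda^{3/2-d}$ points $z'$ as in (ii). The corresponding points $x$ form a subset of $H$ of measure at most $C\lambda^{1/2}$. Since $\|A_t\nu\|_\infty\le Ct^{-(d-1)/2}\Theta$, we conclude that
$$|J-\langle\chi'A_t\nu,\nu\rangle|\le C\big(t+\lambda^{1/4}t^{-(d-1)/2}\big)\Theta^2\le Ct\Theta^2.$$

Next, $\|\nabla(\chi'A_t\nu)\|_2\le C\Theta/\lambda$ and $s/\lambda\le t$. Hence (6.5) and (6.8) give
$$\begin{aligned}J&\le\langle\chi'A_t\nu,A_s\nu\rangle+Ct\Theta^2\\&\le\tfrac12\|\sqrt\chi\,A_t\nu\|_2^2+\tfrac12\|\sqrt{\chi'}\,A_s\nu\|_2^2+Ct\Theta^2\\&\le\tfrac12J+\tfrac12J'+Ct\Theta^2.\end{aligned}$$
Thus $J\le J'+Ct\Theta^2$, with no constant in front of $J'$. By (6.7), $Q(\chi,t)\le Q(\chi',s)+Ct\Theta^2$.

Returning to the original coordinates, we have
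$$I_j=\sum_{z\in G_j}\rho^{d-1}N_z^2\,Q(\chi,t),\qquad I_{j+1}=\sum_{z\in G_j}\rho^{d-1}N_z^2\,Q(\chi',s).$$
By (6.4), the total error is at most $C\rho^{a-6\gamma}=C\rho^{a/2}$. This is the first inequality in (6.2).

*The initial energy.* Let $j=0$ and $\rho=\rho_0$. For $z\in G_0$, write $Q_z=Q(\omega^2,t)$.

If $\|\varphi\|_{C^2}\le C$, then $\partial_H(\omega^2\varphi)=\omega u$, where $u$ is bounded and Lipschitz. Applying (3.1), (6.5), (6.8) and (6.7) in turn gives
$$|\langle g^z,\omega^2\varphi\rangle|\le C\|\omega A_t\nu\|_2+Ct\Theta\le C(Q_z+Ct\Theta^2)^{1/2}.\tag{6.9}$$

Let $Y=\{y\in B:h(y,\rho)>c\rho^{-3/2}\}$, with $c$ small. Then $|Y|\le C\rho^{3/2}$, so the growth hypothesis gives $\rho\int_Yn(\cdot,\rho)\le C\rho^{1/4-\gamma}$.

For $y\in B\setminus Y$, split a test function for $n(y,\rho)$ using the partition $\omega_{0,z}^2$. Each lattice point $z$ that occurs either lies in $G_0$ or is at distance more than $2d\rho$ from $K$. In the first case we use (6.9), and in the second we use $g\ge-\sigma$. This gives
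$$n(y,\rho)\le Ch(y,\rho)+C\rho^{-2}\sum_{z\in G_0,\ |z-y|\le(d+1)\rho}N_z\,(Q_z+Ct\Theta^2)^{1/2}.$$
Integrate over $B\setminus Y$. By the Cauchy–Schwarz inequality, the bound $\#G_0\le C\rho^{1-d}$, and (6.4), for small $\rho_0$ we get
$$\frac{c_0}2\le C\sum_{z\in G_0}\rho^{d-1}N_z\,(Q_z+Ct\Theta^2)^{1/2}\le C\big(I_0+C\rho^{a/2}\big)^{1/2}.$$
So $I_0\ge c$. This completes the proof of (6.2), of Lemma 3.4, and of Theorem 1.3. ∎

## 7. Proofs of Theorems 1.4 and 1.5

*Proof of Theorem 1.4.* Let the closed sets $E_l$ cover the exceptional set as in the definition of thinness. Each has measure zero. Let $\chi^{(r)}$ be a cutoff with values in $[0,1]$ that equals $1$ on $E_l[r]$, is supported in $E_l[3r]$, and satisfies $|\nabla^i\chi^{(r)}|\le Cr^{-i}$. For $\psi\in C_c^\infty$, Lemma 2.1(a) and (2.2) give
$$|\langle g,\psi\chi^{(r)}\rangle|\le C|E_l[4r]|^{1/2}\,o(r^{-b/2}),$$
which tends to $0$ along a suitable sequence of values of $r$.

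This has two consequences. First, wherever $g$ is a measure, it has no mass on any subset of $E_l$. So (2.3) still holds. Second, if $g\ge A\,dx$ on $B\setminus E_l$ for a ball $B$, then $g\ge A\,dx$ on $B$.

Now repeat the Baire argument of Section 2, adding the sets $E_l$ to the closed cover. If $K\cap B$ lies in some $E_l$, the second consequence gives the contradiction. Otherwise Lemma 2.2 gives it as before. ∎

*Proof of Theorem 1.5.* Put $c_m(x)=\sum_{|\xi|^2=m}a_\xi e^{i\langle x,\xi\rangle}$. We use two known results.

The limitation theorem for Riesz means [HR] says that if $s(\lambda)=\sum_{m<\lambda}(1-m/\lambda)^\alpha c_m$ has a finite limit, then $c_m=o(m^\alpha)$.

Connes' theorem [Co], as stated in [AW1, Theorem 1.2], says that if $\sum_{|\xi|^2=m}b_\xi e^{i\langle x,\xi\rangle}\to0$ at each point of a set of full measure and second category, then $\sum_{|\xi|^2=m}|b_\xi|^2\to0$.

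A thin set is null and of first category. So Connes' theorem applies to $b_\xi=|\xi|^{-2\alpha}a_\xi$, $\xi\ne0$. It gives $\sum_{|\xi|^2=m}|a_\xi|^2=o(m^{2\alpha})$, and hence
$$\sum_{|\xi|\sim R}|a_\xi|^2=o(R^{2+4\alpha}),\qquad2+4\alpha\le3.$$
Finally, we have the identities
$$\sum_mc_me^{-um}=\frac1{\Gamma(\alpha+1)}\int_0^\infty e^{-y}y^\alpha s(y/u)\,dy,\qquad e^{-t\sqrt m}=\frac1{\sqrt\pi}\int_0^\infty y^{-1/2}e^{-y}e^{-t^2m/(4y)}\,dy.$$
By dominated convergence, the series is Abel summable to $f(x)$ wherever its Bochner–Riesz means converge to $f(x)$. Theorem 1.4 now applies. ∎

## References

[AQ] M. L. Agranovsky and E. T. Quinto, Injectivity sets for the Radon transform over circles and complete systems of radial functions, *J. Funct. Anal.* **139** (1996), 383–414.

[AW1] J. M. Ash and G. Wang, Some spherical uniqueness theorems for multiple trigonometric series, *Ann. of Math.* **151** (2000), 1–33.

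[AW2] J. M. Ash and G. Wang, Sets of uniqueness for spherically convergent multiple trigonometric series, *Trans. Amer. Math. Soc.* **354** (2002), 4769–4788.

[BT] A. Borichev and Y. Tomilov, Boundary uniqueness of harmonic functions and spectral subspaces of operator groups, arXiv:1003.2805.

[B] J. Bourgain, Spherical summation and uniqueness of multiple trigonometric series, *Internat. Math. Res. Notices* (1996), no. 3, 93–107.

[Co] B. Connes, Sur les coefficients des séries trigonométriques convergentes sphériquement, *C. R. Acad. Sci. Paris Sér. A* **283** (1976), 159–161.

[HR] G. H. Hardy and M. Riesz, *The General Theory of Dirichlet's Series*, Cambridge Univ. Press, 1915.

[HP] R. Harvey and J. Polking, Removable singularities of solutions of linear partial differential equations, *Acta Math.* **125** (1970), 39–56.

[K] J.-P. Kahane, *Séries de Fourier absolument convergentes*, Springer, 1970.

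[Sh] V. L. Shapiro, Uniqueness of multiple trigonometric series, *Ann. of Math.* **66** (1957), 467–480.

[V] S. Verblunsky, On the theory of trigonometric series I, II, *Proc. London Math. Soc.* (2) **34** (1932).
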